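\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Qb}{{\overline{\mathbb Q}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathbf M}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Frac}{Frac}

\title[Linear disjointness for $M$-values]
{A short proof of linear disjointness for values of Mahler $M$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski and Faverjon recently showed that the algebras of values of
Mahler $M$-functions attached to inequivalent pairs of a base and a point
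are linearly disjoint. We give a short proof of their theorem, over any
field of algebraic numbers. It uses neither Nishioka's theorem nor any
lifting, purity, or descent theorem. Its transcendence part consists of a
norm, a dimension count, and Liouville's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Many transcendence proofs turn one relation among numbers into infinitely
many, and then show that so many relations must come from an identity among
functions. In Mahler's method, the functional equation provides the first
step: a relation at $\alpha$ yields one at each point $\alpha^{q^k}$. The
coefficients of these relations vary with $k$, and much of the theory is
devoted to keeping track of them. We show that, in order to prove linear
disjointness, it is enough to know that they are not all zero and that their
height is moderate.

\subsection{The linear disjointness theorem}

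Write $\D$ for the open unit disk, and fix a field $\K\subset\Qb\subset\C$.
For an integer $q\ge2$, a series $f\in\Qb[[z]]$ is called an
\emph{$M_q$-function} when $f(z),f(z^q),f(z^{q^2}),\ldots$ are linearly
dependent over $\Qb(z)$. Such a series is meromorphic in $\D$. For
$\alpha\in\K^\star\cap\D$, consider the $\K$-algebra
\[
\M_{\K,q,\alpha}:=\{f(\alpha): f\in\K[[z]]
\text{ is an $M_q$-function with no pole at }\alpha\}.
\]
Two pairs are \emph{equivalent}, written $(q,\alpha)\sim(q',\alpha')$, when
$q,q'$ are multiplicatively dependent and so are $\alpha,\alpha'$. A family
of $\K$-subalgebras of $\C$ is \emph{linearly disjoint} over $\K$ when
multiplication embeds the tensor product of each finite subfamily into $\C$.
It amounts to the same to ask that each member be linearly disjoint from the
algebra generated by the others.

The following is the main result of \cite{AFld}.

\begin{thm}[Adamczewski--Faverjon]\label{thm:main}
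Let $\K$ be any subfield of $\Qb$, and consider pairs in
$\Z_{\ge2}\times(\K^\star\cap\D)$.
\begin{enumerate}[label=\rm(\alph*)]
\item One has $\M_{\K,q,\alpha}=\M_{\K,q',\alpha'}$ if and only if
$(q,\alpha)\sim(q',\alpha')$.
\item If $(q,\alpha)$ runs through a set of pairwise inequivalent pairs, the
algebras $\M_{\K,q,\alpha}$ are linearly disjoint over $\K$.
\end{enumerate}
\end{thm}

\subsection{Earlier work and the present approach}

In \cite{AFld}, part (b) is converted into a statement on transcendence
degrees by means of the descent theorem of \cite{AF17}. That statement is
then deduced, with the help of \cite{AFadd}, from two theorems of
\cite{AF26}: a multivariate version of Nishioka's theorem and a purity
theorem. These two theorems carry the difficulty. Their proof involves
relation matrices, piecewise syndetic sets, and a vanishing theorem derived
from the Subspace Theorem through work of Corvaja and Zannier \cite{CZ}.

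Parts of this theory have since been simplified. The one-variable case is
treated in \cite{AF23}, still with relation matrices. Nishioka, Tanaka, and
Tanuma \cite{NTT} simplify the case of one transformation by using a
vanishing theorem for polynomials. They also give an elementary vanishing
theorem suited to $M_q$-functions with several bases $q$.\footnote{We know
\cite{NTT} only through excerpts of its introduction. We claim no priority
for dispensing with the Subspace Theorem, nor for the statement of
Lemma~\ref{lem:dense}.}

Our simplification concerns the transcendence argument itself, and it rests
on two observations. First, linear independence over $\K$ is automatically
preserved when values at $\alpha$ are rewritten in terms of values at
$\alpha^{q^k}$. We therefore need neither invertible matrices nor a descent
from $\Qb$ to $\K$. Second, a norm turns the resulting sequence of linear
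relations into the vanishing of a single power series on a Zariski dense set,
which a dimension count rules out. This is Proposition~\ref{prop:key}. It
involves no functional equation, and it replaces the theorems of \cite{AF17}
and \cite{AF26} mentioned above. Regarding the varying coefficients as extra
variables is an old idea of Mahler's method, central in \cite{AF23,AF26}.
The remaining lemmas have known counterparts, which we indicate as we go. We
prove all of them.

\section{Background in Mahler's method}\label{sec:background}

\subsection{Classical tools}

Besides basic algebra and algebraic geometry, and Dirichlet's theorem on
simultaneous approximation, we use the following facts.

\begin{enumerate}[label=\rm(T\arabic*)]
\item\label{T:conv} An $M_q$-function has its coefficients in a number
field, converges near $0$, and extends meromorphically to $\D$; see
\cite[Thm.~31]{Du} and \cite[Sec.~3]{Br}.

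\item\label{T:height} For a vector or matrix $x$ with algebraic entries, let
$\|x\|$ be the largest modulus of an entry, and let $h(x)$ be the absolute
logarithmic Weil height of the projective point $(1:x)$. For a fixed
polynomial $P$ over $\Qb$, we have $h(P(x))\le(\deg P)h(x)+O(1)$. For a fixed
matrix $A$ over $\Qb(z)$, we have $h(A(x))=O(1+h(x))$ away from the poles.
The height of a product or Kronecker product of two matrices of fixed sizes
is at most the sum of their heights plus $O(1)$. Finally, Liouville's
inequality $\bigl|\log|\xi|\bigr|\le d\,h(\xi)$ holds for nonzero $\xi$ in a
number field of degree $d$. See \cite[Chap.~3]{Wa}.

\item\label{T:Lang} Let $E$ and $L$ be extensions of a field $k$ of
characteristic zero, inside a common field. If $k$ is algebraically closed
in $E$, and $E$ is free from $L$ over $k$, then $E$ and $L$ are linearly
disjoint over $k$ \cite[Chap.~VIII, Thm.~4.12]{Lang}. Here \emph{free} means
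that elements of $E$ algebraically independent over $k$ remain so over $L$.

\item\label{T:SML} (Skolem--Mahler--Lech \cite{Le}.) Let
$c_i,\gamma_i\in\C^\star$, $1\le i\le m$, where no quotient
$\gamma_i/\gamma_j$ with $i\ne j$ is a root of unity. Then
$\sum_i c_i\gamma_i^k=0$ for only finitely many $k\in\N$.
\end{enumerate}

\subsection{Mahler systems}

Given $t\ge1$, define the sections $\Lambda_if$ of a Laurent series $f$ by
$f(z)=\sum_{i=0}^{t-1}z^i(\Lambda_if)(z^t)$. Sections of rational functions
are rational, and
\begin{equation}\label{eq:section}
\Lambda_i\bigl(a(z)g(z^t)\bigr)=(\Lambda_ia)(z)\,g(z).
\end{equation}
Consequently, over any field of constants, the substitution $z\mapsto z^t$
preserves linear independence over the rational functions.

Put $\sigma f(z):=f(z^q)$. By a \emph{$q$-space} we mean a
finite-dimensional $\K(z)$-subspace $V$ of $\K((z))$ with
$\sigma V\subset V$. A series in $\K[[z]]$ is an $M_q$-function if and only
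if it lies in a $q$-space. (An equation over $\Qb[z]$ gives one over $\K[z]$
on applying a suitable $\K$-linear form $\Qb\to\K$.) Sums and products of
$q$-spaces span $q$-spaces. The elements of $V$ and their derivatives also
span a $q$-space, because $\sigma(f')=(\sigma f)'/(qz^{q-1})$.

A \emph{$q$-basis} is a column $F$ of power series forming a basis of a
nonzero $q$-space. Every nonzero $q$-space has one. By the remark following
\eqref{eq:section}, $\sigma F$ is a basis of the same space. Hence
$F(z)=A(z)F(z^q)$ for some matrix $A$ over $\K(z)$.

The next lemma moves values towards the origin. The use of derivatives to get
past singularities is borrowed from \cite{AF17}.

\begin{lem}\label{lem:values}
Let $\xi$ be a column of elements of $\M_{\K,q,\alpha}$. There are a
$q$-basis $F$ and, for all large $k$, matrices $U_k$ over $\K$ such that
\[
\xi=U_kF(\alpha^{q^k})\qquad\text{and}\qquad h(U_k)=O(q^k).
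\]
\end{lem}

\begin{proof}
Write $\xi=f(\alpha)$, where $f$ is a column of $M_q$-functions. Choose a
$q$-basis $G$ and matrices $R,B$ over $\K(z)$ with $f=RG$ and
$G(z)=B(z)G(z^q)$. Then
\[
f(z)=R_k(z)G(z^{q^k}),\qquad R_k(z):=R(z)B(z)B(z^q)\cdots B(z^{q^{k-1}}).
\]
Only finitely many of the matrices $B(z^{q^i})$ have a pole at $\alpha$. The
order of the pole of $R_k$ at $\alpha$ is thus bounded by an integer $p$
independent of $k$. For large $k$, the vector $G(z^{q^k})$ is holomorphic at
$\alpha$. Comparing constant terms in the Laurent expansions at $\alpha$, we
see that each entry of $\xi$ is a $\K$-linear combination of the entries of
$G,G',\ldots,G^{(p)}$ evaluated at $\alpha^{q^k}$.

These functions span a $q$-space. Let $F$ be a $q$-basis of it, with
$F(z)=A(z)F(z^q)$. For $k$ at least some $k_0$, the point $\alpha^{q^k}$ lies
in the disk of convergence of $F$, and it is a pole neither of $A$ nor of the
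matrices expressing $G,\ldots,G^{(p)}$ in terms of $F$. This provides
$U_{k_0}$, and we set $U_{k+1}:=U_kA(\alpha^{q^k})$. By \ref{T:height},
$h(U_{k+1})\le h(U_k)+O(q^k)$, which gives the bound.
\end{proof}

The following lemma is also known; compare \cite[Lem.~3.2]{AF17} and
\cite[Thm.~5.1.7]{Ni}.

\begin{lem}\label{lem:regular}
If $F$ is a $q$-basis, then $\K(z)$ is algebraically closed in $\K(z,F)$.
\end{lem}

\begin{proof}
Since $\K(z,F)$ is finitely generated, the algebraic closure of $\K(z)$ in it
is a finite extension $\K(z,g)$. This extension is stable under $\sigma$. Let
$P(z,Y)$ be the minimal polynomial of $g$ over $\C(z)$, and let $d$ be its
degree. As $\sigma$ preserves linear independence, $\sigma g$ also has degree
$d$. So $\sigma g$ generates $\C(z,g)$ and has minimal polynomial $P(z^q,Y)$.
The finite set $S$ of branch points of $\C(z,g)/\C(z)$ in $\C^\star$
therefore equals its preimage under $z\mapsto z^q$. Thus $|S|=q|S|$, and $S$
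is empty. An extension branched only above $0$ and $\infty$ is
$\C(z^{1/d})$, and this lies in $\C((z))$ only if $d=1$. Hence
$g\in\C(z)\cap\K((z))=\K(z)$.
\end{proof}

\section{Linear relations at small algebraic points}\label{sec:key}

This section contains the whole transcendence argument. Here $\K$ is a number
field of degree $d$, and $w=(w_1,\ldots,w_n)$ is a tuple of $n\ge1$
variables. A subset of $\K^n$ is called \emph{dense} if no nonzero polynomial
of $\K[w]$ vanishes on it. Removing finitely many points does not affect
density. We write $\overline{\K(w)}$ for the algebraic closure of $\K(w)$
inside an algebraic closure of $\Frac\K[[w]]$.

Our first lemma is in the spirit of the method of Bombieri and Pila
\cite{BP}. Its height condition is that of \cite{CZ}, where a much stronger
conclusion is reached for $S$-unit points.

\begin{lem}\label{lem:zeros}
Let $G\in\K[[w]]$ be convergent. Let $(x_k)$ be a dense sequence of nonzero
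points of $\K^n$ tending to $0$, with $h(x_k)\le C\log(1/\|x_k\|)$ for some
constant $C>0$. If $G(x_k)=0$ for all $k$, then $G=0$.
\end{lem}

\begin{proof}
Suppose that $G$ is nonzero, of order $v$, and let $\m=(w_1,\ldots,w_n)$.
For $M>v$, multiplication by $G$ embeds $\K[[w]]/\m^{M-v}$ in
$\K[[w]]/\m^M$. Hence
\[
\dim_\K\K[[w]]/(G,\m^M)=\binom{M+n-1}{n}-\binom{M-v+n-1}{n}=O(M^{n-1}).
\]
Fix an integer $c>dC$. For large $N$ and $M=cN$, this dimension is smaller
than $\binom{N+n}{n}$, the number of monomials of degree at most $N$. So
there are polynomials $P,H\in\K[w]$ with
\[
P\ne0,\qquad \deg P\le N,\qquad P-GH\in\m^{cN}.
\]
The series $P-GH$ converges, whence $|P(x_k)|=O(\|x_k\|^{cN})$. On the other
hand, if $P(x_k)\neq0$, then \ref{T:height} gives
\[
|P(x_k)|\ge \exp\bigl(-dNh(x_k)-O(1)\bigr)\gg\|x_k\|^{dCN}.
\]
As $c>dC$, we get $P(x_k)=0$ for all large $k$. This contradicts density.
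\end{proof}

\begin{prop}\label{prop:key}
Let $\Phi$ be a column of $m$ convergent series of $\K[[w]]$. Let $(x_k)$ be
a dense sequence of nonzero points of $\K^n$ tending to $0$, and let
$y_k\in\K^m$ be nonzero rows such that
\[
y_k\Phi(x_k)=0\qquad\text{and}\qquad
h(x_k)+h(y_k)=O\bigl(\log(1/\|x_k\|)\bigr).
\]
Then the entries of $\Phi$ are linearly dependent over $\overline{\K(w)}$.
\end{prop}

\begin{proof}
We may assume that $\|x_k\|\le1/2$. Since $\log\|y_k\|\le d\,h(y_k)$,
dividing $y_k$ by $2^{a_k}$ for a suitable integer
$a_k=O(\log(1/\|x_k\|))$ achieves $\|y_k\|\le\|x_k\|$. The hypotheses are
preserved.

Consider the Zariski closure over $\K$ of the points $(x_k,y_k)$. As $(x_k)$
is dense, one of its irreducible components $Z$ dominates the space of the
first $n$ coordinates. Keep only the points lying in $Z$; they are Zariski
dense in $Z$. Write $\K[Z]=\K[w,\eta_1,\ldots,\eta_m]$. The $w_i$ are
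algebraically independent, and the $\eta_j$ are not all zero because
$y_k\ne0$. After renumbering, $w$ and $t:=(\eta_1,\ldots,\eta_s)$ form a
transcendence basis of $\K(Z)$, for some $s\ge0$. If $t_k$ denotes the first
$s$ entries of $y_k$, the sequence $(x_k,t_k)$ is then dense in $\K^{n+s}$.

Put $\ell(X):=\eta_1X_1+\cdots+\eta_mX_m$ and form its norm
\[
\mathcal N(X):=\prod_\tau\ell^\tau(X)\in\K(w,t)[X],
\]
where $\tau$ runs through the $\K(w,t)$-embeddings of $\K(Z)$ into
$\overline{\K(w,t)}$. We have $\mathcal N=\ell Q$ with $Q\in\K(Z)[X]$. Since
$\K(Z)=\K(w,t)[\eta_1,\ldots,\eta_m]$, there is a nonzero $D\in\K[w,t]$ such
that $D\mathcal N\in\K[w,t,X]$ and $DQ\in\K[Z][X]$. Evaluate the identity
$D\mathcal N=\ell\cdot DQ$ at the point $(x_k,y_k)$ of $Z$ and at
$X=\Phi(x_k)$. This shows that the convergent series
\[
G(w,t):=(D\mathcal N)\bigl(w,t,\Phi(w)\bigr)\in\K[[w,t]]
\]
vanishes at every $(x_k,t_k)$. Since $\|(x_k,t_k)\|=\|x_k\|$,
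Lemma~\ref{lem:zeros} applies and gives $G=0$.

It follows that $\ell^\tau(\Phi)=0$ for some $\tau$. The entries of $\Phi$
are thus linearly dependent over $\overline{\K(w,t)}$. As $\Phi$ does not
involve $t$, the field $\overline{\K(w)}(\Phi)$ is free from
$\overline{\K(w,t)}$ over $\overline{\K(w)}$. By \ref{T:Lang}, they are
already dependent over $\overline{\K(w)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Equivalent pairs in part {\rm(a)}}\label{sec:a}

We first show that equivalent pairs define the same algebra, following the
lines of \cite{AFld}. Equivalence means that $q^u=q'^{u'}$ and
$\alpha^t=\alpha'^{t'}$ for some positive integers $u,u',t,t'$. So it
suffices to prove that $\M_{\K,q,\alpha}$ does not change when $q$ or
$\alpha$ is raised to a positive power.

A $q$-space is a $q^u$-space, and an $M_{q^u}$-function is by definition an
$M_q$-function. This settles the case of $q$. If $f(z)$ is an $M_q$-function,
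so is $f(z^t)$, whence $\M_{\K,q,\alpha^t}\subset\M_{\K,q,\alpha}$.

For the reverse inclusion, let $\xi\in\M_{\K,q,\alpha}$. By
Lemma~\ref{lem:values}, we have $\xi=f(\alpha)$ with
$f(z):=U_kF(z^{q^k})$. For large $k$, this $M_q$-function has radius of
convergence greater than $|\alpha|$. The series
$g:=\sum_{i=0}^{t-1}\alpha^i\Lambda_if$ then has radius greater than
$|\alpha|^t$, and $g(\alpha^t)=\xi$. It remains to place $g$ in a $q$-space.

Let $V$ be a $q$-space containing $f$, and let $W$ be the $\K(z)$-span of the
sections of a basis of $V$. Then $V$ lies in the $\K(z)$-span of the series
$\varphi(z^t)$, $\varphi\in W$. By \eqref{eq:section}, $W$ contains all
sections of elements of $V$, and so it contains $g$. Since $\sigma V$ spans
$V$, the space $V$ also lies in the span of the series $\varphi(z^{qt})$,
$\varphi\in W$. By \eqref{eq:section} again, $W$ lies in the span of
$\sigma W$. This span has dimension at most $\dim W$, so it equals $W$. Thus
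$W$ is a $q$-space. \qed

\subsection{Proof of part {\rm(b)}}

We need three lemmas in order to apply Proposition~\ref{prop:key}. The first
introduces the variables $w$, the second gives the linear independence of the
entries of $\Phi$, and the third supplies a dense sequence. We write
$w^\mu=w_1^{\mu_1}\cdots w_n^{\mu_n}$.

The first lemma goes back to Loxton and van der Poorten \cite{LvdP}.

\begin{lem}\label{lem:monomial}
Let $\alpha_1,\ldots,\alpha_r\in\K^\star\cap\D$. There are multiplicatively
independent $\beta_1,\ldots,\beta_n\in\K^\star\cap\D$, an integer $N\ge1$,
and vectors $\mu_i\in\N^n$ such that $\alpha_i^N=\beta^{\mu_i}$ for all $i$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group generated by the $\alpha_i$. Extend $-\log|\cdot|$
to a linear form $\omega$ on $\Gamma\otimes\mathbb R$. The ray through each
$\alpha_i$ meets the hyperplane $\omega=1$. Take a simplex in this hyperplane
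whose interior contains all the intersection points. Its vertices form a
basis on which $\omega$ is positive and in which the $\alpha_i$ have positive
coordinates. These conditions are open and invariant under positive scaling,
so some basis $\beta_1,\ldots,\beta_n$ coming from $\Gamma$ satisfies them.
The coordinates of the $\alpha_i$ are then rational, and we choose $N$ so as
to clear denominators and torsion.
\end{proof}

The second lemma is a linear counterpart of \cite[Lem.~A.5]{AFadd}. The idea
of singling out an extremal exponent is, as we recall it, also due to
Adamczewski and Faverjon.

\begin{lem}\label{lem:functions}
Let $\mu_1,\ldots,\mu_r\in\N^n$ be nonzero and pairwise nonproportional, and
let $F_i$ be a $q_i$-basis for each $i$. Then the entries of
$F_1(w^{\mu_1})\otimes\cdots\otimes F_r(w^{\mu_r})$ are linearly independent
over $\overline{\K(w)}$.
\end{lem}

\begin{proof}
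We use induction on $r$, the case $r=0$ being trivial. The $\mu_i$ span
distinct rays in a pointed polyhedral cone. Renumber them so that $\mu_1$
spans an extremal ray of the cone they generate. There is then a real linear
form $\lambda$ with $\lambda(\mu_1)=0$ and $\lambda(\mu_i)>0$ for $i\geq2$.
Set
\[
x:=w^{\mu_1},\qquad R:=\K[w,F_2(w^{\mu_2}),\ldots,F_r(w^{\mu_r})].
\]
An element of $R$ has only finitely many exponents on each level set of
$\lambda$, hence in each coset of $\Z\mu_1$.

Consider a relation $\sum_ja_jg_j(x)=0$ with $a_j\in R$ and
$g_j\in\K[[x]]$. Retaining the terms with exponent in one coset of $\Z\mu_1$,
and dividing by a monomial, gives a relation among the $g_j$ over
$\K[x,x^{-1}]$. So if the $g_j$ are linearly independent over $\K(x)$, then
all the $a_j$ vanish. Apply this to the monomials in a transcendence basis of
$E:=\K(x,F_1(x))$ chosen among the entries of $F_1(x)$. We find that $E$ is
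free over $\K(x)$ from $\Frac R$, and therefore from the algebraic closure
$L$ of $\Frac R$.

By Lemma~\ref{lem:regular} and \ref{T:Lang}, the entries of $F_1(x)$ are
linearly independent over $L$. This field contains $\overline{\K(w)}$ and the
entries of the other factors. The induction hypothesis finishes the proof.
\end{proof}

For the third lemma, let $b_1,\ldots,b_n\ge2$ be integers, any two of which
are equal or multiplicatively independent. For $\varepsilon>0$, let
$S_\varepsilon$ be the set of tuples $e=(e_1,\ldots,e_n)$ such that
\[
e_j\in\{1,b_j,b_j^2,\ldots\},\qquad e_i=e_j\ \text{ if }b_i=b_j,\qquad
|\log(e_i/e_j)|\le\varepsilon
\]
for all $i,j$. Write $[e]x:=(x_1^{e_1},\ldots,x_n^{e_n})$. The statement
below belongs to the family of vanishing theorems studied in
\cite{AF26,NTT}. The comparison of degrees in its proof is a classical device
in the study of torsion points; see for instance \cite{Hi}.

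\begin{lem}\label{lem:dense}
Let $\beta\in(\C^\star)^n$. Assume that, for each $b$, the coordinates
$\beta_j$ with $b_j=b$ are multiplicatively independent. Then
$\{[e]\beta:e\in S_1\}$ is Zariski dense in $(\C^\star)^n$.
\end{lem}

\begin{proof}
Let $X_\varepsilon$ be the Zariski closure of
$\{[e]\beta:e\in S_\varepsilon\}$ in $(\C^\star)^n$. These closed sets shrink
with $\varepsilon$, so by noetherianity $X_{2\varepsilon}=X_\varepsilon$ for
some $\varepsilon\le1$. Dirichlet's theorem gives arbitrarily large integers
$u$ for which all the $u/\log b_j$ are as close as we like to integers $k_j$.
We obtain in this way an element $e=(b_j^{k_j})_j$ of $S_\varepsilon$ with all
$k_j\geq1$. Note that $e_i=e_j$ only if $b_i=b_j$. The coordinatewise product
of two elements of $S_\varepsilon$ lies in $S_{2\varepsilon}$, so $[e]$ maps
$X_\varepsilon$ into itself. As $\beta\in X_\varepsilon\subset X_1$, it
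suffices to prove that the orbit of $\beta$ under $[e]$ is Zariski dense.

Suppose that it is not. After deleting coordinates, we may assume that its
projection to any $n-1$ coordinates is dense, so that its closure has
dimension $n-1$. The finite map $[e]$ sends each $(n-1)$-dimensional
component of this closure onto such a component. One of them, say $Y$, is
therefore periodic, and it contains a point $\gamma$ of the orbit. Replacing
$e$ by a power, we get $[e]Y=Y$.

Let $P$ be the irreducible polynomial defining $Y$. The preimage of $Y$ under
$[e]$ is the union of the translates of $Y$ by the kernel of $[e]$. Let $m$
be the number of distinct translates. The polynomial $P([e]x)$ is divisible
by no variable, and it is squarefree because $[e]$ is unramified on
$(\C^\star)^n$. Up to a constant, it is thus a product of $m$ polynomials
$P(\zeta_1x_1,\ldots,\zeta_nx_n)$ with $[e]\zeta=(1,\ldots,1)$. Comparing
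degrees in $x_j$ gives $e_j=m$ for every variable $x_j$ occurring in $P$.

In particular $m\ge2$, and all these variables have the same base $b_j$. The
corresponding $\gamma_j$, being powers of the $\beta_j$, are multiplicatively
independent. Write $P=\sum_\nu c_\nu x^\nu$. Since $Y$ contains the orbit of
$\gamma$, we have $\sum_\nu c_\nu(\gamma^\nu)^{m^s}=0$ for all $s\ge0$. This
contradicts \ref{T:SML}.
\end{proof}

\begin{proof}[Proof of part {\rm(b)} of Theorem~\ref{thm:main}]
Let $(q_1,\alpha_1),\ldots,(q_r,\alpha_r)$ be pairwise inequivalent. By
Section~\ref{sec:a}, we may replace each $q_i$ and each $\alpha_i$ by a
power. So we may assume that any two of the $q_i$ are equal or
multiplicatively independent. For each value $b$ taken by the $q_i$, apply
Lemma~\ref{lem:monomial} to the $\alpha_i$ with $q_i=b$, and replace them by
their $N$th powers. Putting the results together, we obtain bases
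$b_1,\ldots,b_n$ and a point $\beta\in(\K^\star\cap\D)^n$ as in
Lemma~\ref{lem:dense}, with
\[
\alpha_i=\beta^{\mu_i},\qquad
\mu_i\in\N^n\setminus\{0\}\ \text{ supported on }\{j:b_j=q_i\}.
\]
The $\mu_i$ are pairwise nonproportional. Indeed, if $q_i\ne q_{i'}$, the
supports are disjoint. If $q_i=q_{i'}$ with $i\neq i'$, then $\alpha_i$ and
$\alpha_{i'}$ are multiplicatively independent.

Suppose that the algebras $\M_{\K,q_i,\alpha_i}$ are not linearly disjoint.
Then there are columns $\xi_i$ of $\K$-linearly independent elements of
$\M_{\K,q_i,\alpha_i}$, and a nonzero row $c$ over $\K$, such that
\begin{equation}\label{eq:relation}
c\,(\xi_1\otimes\cdots\otimes\xi_r)=0.
\end{equation}
Only finitely many functions and algebraic numbers are involved. By
\ref{T:conv}, we may shrink $\K$ to a number field containing $\beta$, $c$,
and the coefficients of these functions.

Lemma~\ref{lem:values} gives $\xi_i=U_{i,k}F_i(\alpha_i^{q_i^k})$ for all
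large $k$. The rows of $U_{i,k}$ are linearly independent over $\K$, since
the entries of $\xi_i$ are. For $e\in S_1$, let $k_i$ be defined by
$e_j=q_i^{k_i}$ whenever $b_j=q_i$. All the $k_i$ tend to infinity as $e$
runs through $S_1$. Omitting finitely many $e$, we may therefore set
\begin{gather*}
x_e:=[e]\beta,\qquad y_e:=c\,(U_{1,k_1}\otimes\cdots\otimes U_{r,k_r}),\\
\Phi(w):=F_1(w^{\mu_1})\otimes\cdots\otimes F_r(w^{\mu_r}).
\end{gather*}
A Kronecker product of matrices with independent rows has independent rows,
so $y_e\ne0$. Since $x_e^{\mu_i}=\alpha_i^{q_i^{k_i}}$, relation
\eqref{eq:relation} reads $y_e\Phi(x_e)=0$. Moreover,
\[
h(x_e)+h(y_e)\ll\max_je_j\ll\min_je_j\ll\log(1/\|x_e\|).
\]
The points $x_e$ tend to $0$, and they are dense by Lemma~\ref{lem:dense}. By
Proposition~\ref{prop:key}, the entries of $\Phi$ are linearly dependent over
$\overline{\K(w)}$. This contradicts Lemma~\ref{lem:functions}.
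\end{proof}

\subsection{End of the proof of part {\rm(a)}}

If two inequivalent pairs defined the same algebra, part (b) would force this
algebra to be $\K$. Now $\mathfrak f(z):=\sum_{j\ge0}z^{q^j}$ satisfies
$\mathfrak f(z)=z+\mathfrak f(z^q)$, so
$\mathfrak f(\alpha)\in\M_{\K,q,\alpha}$. This number is transcendental by a
theorem of Mahler \cite{Ma}, which we can recover as follows.

The series $\mathfrak f$ has arbitrarily long gaps and is not a polynomial,
so it is not rational. Hence $\Phi:=(1,\mathfrak f)^{\top}$ is a $q$-basis.
If $\mathfrak f(\alpha)$ were algebraic, Proposition~\ref{prop:key} would
apply over $\mathbb Q(\alpha,\mathfrak f(\alpha))$ with
\[
x_k=\alpha^{q^k},\qquad
y_k=\Bigl(\sum_{j<k}\alpha^{q^j}-\mathfrak f(\alpha),\ 1\Bigr),
\]
contradicting Lemma~\ref{lem:functions}. Thus $\M_{\K,q,\alpha}\ne\K$, and
Theorem~\ref{thm:main} is proved. \qed

\subsection*{Declaration on the use of AI}
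This note, including its proofs, was produced by an AI system.

\end{document}
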